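# Associativity of tensor products of vertex operator algebra modules from one gluing identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Huang and of Dong, Li and Mason that the convergence and extension property implies associativity of tensor products of modules for a vertex operator algebra. One binomial identity, read in two special cases, gives the Jacobi identities of both factors of a re-expanded four-point function. A cancellation argument shows that the intermediate space is a module. The proof starts from the axioms, treats products and iterates at once, and removes one hypothesis from the Dong–Li–Mason theorem for generalized modules.

## 1. Statement

Let $V$ be a vertex operator algebra, and write $Y(a,x)=\sum_k a_kx^{-k-1}$. A *weak module* satisfies the truncation, vacuum and Jacobi axioms; the $L(-1)$-derivative axiom follows from these. As in [DLM], let $\mathcal D$ be one of two categories of weak modules $X=\bigoplus_{h\in\mathbb C}X_h$.

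- $\mathcal C$, the *ordinary* modules: the $X_h$ are finite-dimensional eigenspaces of $L(0)$, and for each $h$ we have $X_{h+k}=0$ for integers $k\ll0$.
- $\mathcal C^1$: the $X_h$ are generalized eigenspaces of $L(0)$, of any dimension, and the weights lie in finitely many sets $h+\mathbb N$.

Let $\pi_h$ be the projection onto $X_h$, and let $X'=\bigoplus_h X_h^*$. For $\lambda\in\mathbb C/\mathbb Z$, the space $X^\lambda=\bigoplus_{h\in\lambda}X_h$ is a direct summand of the module $X$.

For a vector space $U$, let $U\{y\}$ be the space of series $\sum_{s\in\mathbb C}u_sy^s$ that are *truncated*: for each $s$, $u_{s+k}=0$ for integers $k\ll0$. An *intertwining operator* is a linear map $A\otimes B\to K\{y\}$, written $\mathcal Y(u,y)v$, that satisfies the Jacobi identity and the $L(-1)$-derivative property [FHL]. A *tensor product* $A\boxtimes B$ is an object of $\mathcal D$ with an intertwining operator $F$ from $A\otimes B$ that is universal: every intertwining operator from $A\otimes B$ to an object of $\mathcal D$ is $\alpha F$ for a unique homomorphism $\alpha$.

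**Two charts.** Place vectors $w_1,w_2,w_3$ of weak modules $W_1,W_2,W_3$ at the points $z_1,z_2,0$, and put $z_0=z_1-z_2$. We treat the two bracketings together using this dictionary.

| chart | $(y,z)$ | $(p,q)$ | $(A,B,C)$ | $(u,v,w)$ |
|---|---|---|---|---|
| product | $(z_2,z_1)$ | $(0,z)$ | $(W_2,W_3,W_1)$ | $(w_2,w_3,w_1)$ |
| iterate | $(z_0,z_2)$ | $(z,0)$ | $(W_1,W_2,W_3)$ | $(w_1,w_2,w_3)$ |

In both charts $u,v,w$ sit at $p+y,\ p,\ q$. A *composite* is a map
$$\Phi(u,v,w)=\mathcal O(\mathcal I(u,v),w)\in X\{z\}\{y\}.$$
Here $\mathcal I:A\otimes B\to K\{y\}$ is an intertwining operator. The outer map $\mathcal O(\kappa,w)$ is $\mathcal Y(w,z)\kappa$ in the product chart and $\mathcal Y(\kappa,z)w$ in the iterate chart, for an intertwining operator $\mathcal Y$ with target $X$.

Each chart has a ring $\mathcal A$ of formal series, consisting of the finite sums
$$\sum_i z^{r_i}y^{s_i}\varphi_i(y/z),\tag{1}$$
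where $r_i,s_i\in\mathbb C$ and the $\varphi_i$ are power series converging on the open unit disc. Using real logarithms, the series of both charts can be summed on
$$\Omega=\{(z_1,z_2)\in\mathbb R^2: z_1>z_2>z_0>0\}.$$
Another branch of (1) would only rescale the $\varphi_i$. The *convergence and extension property for products and iterates* is the following condition.

> **(CE)** For every composite $\Phi$ of intertwining operators among objects of $\mathcal D$, in either chart, there is a number $N$ with this property. For homogeneous $w_1,w_2,w_3$ and $\theta\in X'$, the series $\langle\theta,\Phi\rangle$ converges absolutely for $0<|y|<|z|$. On $\Omega$ it agrees with a series (1) of the other chart which, in the notation of that chart, satisfies $\operatorname{Re}(\operatorname{wt}u+\operatorname{wt}v+s_i)>N$ for all $i$.

Let $W_1,W_2,W_3\in\mathcal D$, and suppose that the tensor products
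$$W_{12}=W_1\boxtimes W_2,\quad W_{23}=W_2\boxtimes W_3,\quad W_{12,3}=W_{12}\boxtimes W_3,\quad W_{1,23}=W_1\boxtimes W_{23}$$
exist. Their universal operators give composites
$$P=F_{1,23}(w_1,z_1)F_{23}(w_2,z_2)w_3,\qquad Q=F_{12,3}(F_{12}(w_1,z_0)w_2,z_2)w_3.$$
Re-expand $P$ in the iterate chart, and let $W$ be the span of the coefficients of the powers of $z_0$, regarded as maps $W_3\to W_{1,23}\{z_2\}$. Define $M$ from $Q$ in the same way, with the charts exchanged. With the action (7) below, these are the spaces $W$ and $M$ of [DLM]. We prove below that they are weak modules.

**Theorem 1.** *Assume (CE) and that the four tensor products exist. If $\mathcal D=\mathcal C$, assume also that $W,M\in\mathcal C$. Then there is a unique isomorphism*
$$f:(W_1\boxtimes W_2)\boxtimes W_3\longrightarrow W_1\boxtimes(W_2\boxtimes W_3)$$
*such that $\langle\theta,fQ\rangle=\langle\theta,P\rangle$ on $\Omega$ for all $w_1,w_2,w_3$ and all $\theta\in W_{1,23}'$.*

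**Theorem 2.** *Suppose that $\mathcal C$ is semisimple, has finitely many simple objects and finite fusion rules, and satisfies (CE). Suppose that every finitely generated object of $\mathcal C^1$ is ordinary. Then all tensor products exist in $\mathcal C$, and they are associative.*

## 2. Previous work, and what is new

Huang [H1] first deduced associativity from (CE). His proof uses the Huang–Lepowsky construction of tensor products and its characterization by compatibility conditions. Huang, Lepowsky and Zhang [HLZ] extended this method to the logarithmic case, and Huang [H2, H3] weakened its hypotheses.

Dong, Li and Mason [DLM] gave a shorter, construction-free proof. They quote the theorem that generalized intertwining operators form a weak module (see [Li]) and derive a right-handed version of it. They then verify locality, stability, the commutator formula and weak associativity by separate calculations, in each of the two directions.

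The closest later argument I know is Miyamoto's [Mi], for $C_1$-cofinite modules. He uses Borcherds identities for four-point functions, reads expansion coefficients as elements of a Hom space, and shows that the resulting factors are intertwining operators. There are also geometric factorization theorems, such as those of Gui and Zhang [GZ] and Xu [Xu]. These later works address further matters, including convergence, logarithms, twisting and coherence. The present paper concerns the implication from (CE) to associativity.

Theorems 1 and 2 contain the main results of [DLM], which are the last two theorems of its Section 3. The contributions here are as follows.

1. The single identity (6) replaces the eight calculations just listed. It also proves that composites satisfy the four-point Ward identities.
2. Lemma 3 shows directly that the intermediate space is a module. No Hom-functor theorem, compatibility theorem, propagation theorem, skew-symmetry or contragredient module structure is needed.
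3. For $\mathcal D=\mathcal C^1$, the hypothesis $W,M\in\mathcal D$ of [DLM] is removed. For $\mathcal D=\mathcal C$, it is shown to be necessary for the conclusion.

Lemma 5 also settles two points left implicit in [DLM]: re-expansion when weight spaces are infinite-dimensional, and uniqueness of expansions when weights occupy infinitely many cosets of $\mathbb Z$.

Several ingredients are borrowed. The action (7) and the final use of universal properties come from [Li, DLM]. The Ward identities are standard; compare [H1, (14.14)] and [Mi]. Cancelling a power of $x-y$ from a locality relation is a familiar device; see [DL, Chapter 11] and [GY, Section 3].

## 3. The intermediate space is a module

Let $a\in V$, and let $\rho(x)$ be a rational function with Laurent expansion $\sum_k\rho_k(x-c)^k$ at $c$. Put
$$a^c[\rho]=\sum_k\rho_ka_k.$$
Define $a^\infty[\rho]$ in the same way from the expansion $\sum_k\rho_kx^k$ in descending powers of $x$.

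Written in components, the Jacobi identity for $\mathcal I:A\otimes B\to H\{y\}$ says that
$$J_{\mathcal I}(\rho)(u,v):=a^\infty[\rho]\,\mathcal I(u,v)-\mathcal I(a^y[\rho]u,v)-\mathcal I(u,a^0[\rho]v)$$
vanishes for all $a\in V$ and all $\rho=x^l(x-y)^m$ with $l,m\in\mathbb Z$. Because $\mathcal I(u,v)$ is truncated, this expression makes sense when $H$ is merely a *space with modes*: a vector space with operators $a_k$ depending linearly on $a$, subject to no axioms.

**Lemma 3.** *Let $A,B$ be weak modules and $H$ a space with modes. Suppose that a linear map $\mathcal I:A\otimes B\to H\{y\}$ satisfies $J_{\mathcal I}=0$. Then the span $K$ of the coefficients of all the $\mathcal I(u,v)$ is a weak module.*

*Proof.* Taking $\rho=x^l$ gives
$$a_l\,\mathcal I(u,v)=\sum_{j\ge0}\binom lj y^{l-j}\,\mathcal I(a_ju,v)+\mathcal I(u,a_lv).\tag{2}$$
So $K$ is stable under the modes, and $Y(\mathbf 1,x)$ is the identity on $K$. If $m\ge0$ and $a_ju=0$ for all $j\ge m$, then taking $\rho=x^l(x-y)^m$ for all $l$ gives
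$$(x-y)^m\,Y(a,x)\,\mathcal I(u,v)=(x-y)^m\,\mathcal I(u,Y(a,x)v)\quad\text{for every }v.\tag{3}$$

We use the following cancellation rule: *if $U$ is a $\mathbb C[x^{\pm1}]$-module, then $x-y$ acts injectively on $U\{y\}$.* To see this, look at the lowest nonzero term in a coset of exponents.

Apply the rule to (3) with $U=K[[x^{\pm1}]]/K((x))$. The right side of (3) is zero in $U\{y\}$, so $Y(a,x)K\subset K((x))$. This is the truncation axiom.

The Jacobi identity for a module says that, for $a,b\in V$ and $n\in\mathbb Z$, the operator
$$\begin{aligned}D={}&(x_1-x_2)^nY(a,x_1)Y(b,x_2)-(-x_2+x_1)^nY(b,x_2)Y(a,x_1)\\&-\sum_{j\ge0}Y(a_{n+j}b,x_2)\,\frac{\partial_{x_2}^j}{j!}\,x_1^{-1}\delta(x_2/x_1)\end{aligned}$$
vanishes. Given $u$, choose $m$ so that (3) holds for $a$, for $b$, and for the finitely many nonzero $a_{n+j}b$. Use (3) to move each vertex operator in $D$ past $\mathcal I(u,\cdot)$. Since $B$ is a weak module, we obtain
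$$(x_1-y)^m(x_2-y)^m\,D\,\mathcal I(u,v)=(x_1-y)^m(x_2-y)^m\,\mathcal I(u,Dv)=0.$$
The cancellation rule, with $U=K[[x_1^{\pm1},x_2^{\pm1}]]$, gives $D=0$ on $K$. ∎

For an intertwining operator $\mathcal I$, take $a_l=L(0)$ in (2) and use the derivative property. This gives
$$(L(0)-y\partial_y)\,\mathcal I(u,v)=\mathcal I(L(0)u,v)+\mathcal I(u,L(0)v),$$
and hence the usual weight rule:

> **(W)** For homogeneous $u,v$, the coefficient of $y^s$ in $\mathcal I(u,v)$ has generalized weight $\operatorname{wt}u+\operatorname{wt}v+s$.

## 4. The gluing identity

This section is purely algebraic. Fix either chart, and let $A,B,C,X$ be weak modules. Embed
$$R=\mathbb C[z_0^{\pm1},z_1^{\pm1},z_2^{\pm1}]\subset\mathbb C(z_1,z_2)$$
in $\mathcal A$ by expanding in ascending powers of $y$.

For a trilinear map $\Phi:A\times B\times C\to X\{z\}\{y\}$ and a function
$$\rho=(x-p)^l(x-p-y)^m(x-q)^n,\qquad l,m,n\in\mathbb Z,\tag{4}$$
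define
$$\begin{aligned}J_\Phi(\rho)(u,v,w)={}&a^\infty[\rho]\,\Phi(u,v,w)-\Phi(a^{p+y}[\rho]u,v,w)\\&-\Phi(u,a^p[\rho]v,w)-\Phi(u,v,a^q[\rho]w).\end{aligned}$$
All the Laurent coefficients of $\rho$ used here lie in $R$. Call $\Phi$ a *block* if it satisfies three conditions.

- **(B1)** For fixed $u,v$, the truncation in $y$ is uniform in $w$. That is, $\Phi(u,v,\cdot)\in H\{y\}$, where $H=\operatorname{Hom}(C,X\{z\})$.
- **(B2)** The *Ward identities* $J_\Phi(\rho)=0$ hold for all $a$ and all $\rho$ in (4).
- **(B3)** For $i=1,2$, replacing $w_i$ by $L(-1)w_i$ changes $\Phi$ to $\partial\Phi/\partial z_i$.

In terms of $w_1,w_2,w_3,z_1,z_2$, conditions (B2) and (B3) are the same equations in both charts.

**Proposition 4.** *Every composite is a block. Conversely, every block $\Phi$ is a composite whose intermediate weak module is the span $K(\Phi)\subset H$ of the $y$-coefficients of all the $\Phi(u,v,\cdot)$.*

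*Proof.* Let $K$ be a space with modes, and let $\mathcal I:A\otimes B\to K\{y\}$ and $\mathcal O:K\otimes C\to X\{z\}$ be arbitrary linear maps. Put $\Phi(u,v,w)=\mathcal O(\mathcal I(u,v),w)$. In either chart, the Jacobi identity for $\mathcal O$ is the vanishing of
$$J_{\mathcal O}(\sigma)(\kappa,w):=a^\infty[\sigma]\,\mathcal O(\kappa,w)-\mathcal O(a^p[\sigma]\kappa,w)-\mathcal O(\kappa,a^q[\sigma]w)$$
for all $a$ and all $\sigma=(x-p)^l(x-q)^n$.

Take $\rho$ as in (4), and **assume that $n=0$ or that $K$ is a weak module**. Expand the middle factor of $\rho(x)$, and the last factor of $\rho(p+x)$:
$$\rho_{\rm out}=\sum_{j\ge0}\binom mj(-y)^j\,(x-p)^{l+m-j}(x-q)^n,$$
$$\rho_{\rm in}=\sum_{i\ge0}\binom ni(p-q)^{n-i}\,x^{l+i}(x-y)^m.$$
Apply the notations $a^c[\,\cdot\,]$ and $J$ to these sums term by term. By the binomial theorem,
$$a^\infty[\rho_{\rm out}]=a^\infty[\rho],\quad a^q[\rho_{\rm out}]=a^q[\rho],\quad a^y[\rho_{\rm in}]=a^{p+y}[\rho],\quad a^0[\rho_{\rm in}]=a^p[\rho],$$
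and
$$a^p[\rho_{\rm out}]=\sum_{i,j\ge0}\binom ni\binom mj(p-q)^{n-i}(-y)^j\,a_{l+m+i-j}=a^\infty[\rho_{\rm in}].\tag{5}$$
When (5) is applied to $\mathcal I(u,v)$, only finitely many $j$ contribute to a given power of $y$. For each of them only finitely many $i$ contribute, by our assumption. So the order of summation does not matter. We obtain the **gluing identity**
$$\boxed{\,J_\Phi(\rho)(u,v,w)=J_{\mathcal O}(\rho_{\rm out})\big(\mathcal I(u,v),w\big)+\mathcal O\big(J_{\mathcal I}(\rho_{\rm in})(u,v),w\big).\,}\tag{6}$$
Indeed, two of the six terms on the right cancel by (5), and the other four are the terms on the left.

*Composites are blocks.* Condition (B1) is clear, and (B2) follows from (6). By the chain rule, (B3) says that $\partial_y\Phi=\Phi(L(-1)u,v,w)$ and
$$\partial_z\Phi=\begin{cases}\Phi(u,v,L(-1)w)&\text{in the product chart,}\\ \Phi(L(-1)u,v,w)+\Phi(u,L(-1)v,w)&\text{in the iterate chart.}\end{cases}$$
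By (2), the last expression equals $\mathcal O(L(-1)\mathcal I(u,v),w)$. So these two equations express the derivative properties of $\mathcal I$ and $\mathcal O$.

*Blocks are composites.* Given a block $\Phi$, put $\mathcal I(u,v)=\Phi(u,v,\cdot)\in H\{y\}$ and $\mathcal O(\kappa,w)=\kappa(w)$. Define modes on $H$ by
$$(a_l\kappa)(w)=a^\infty[(x-p)^l]\,\kappa(w)-\kappa\big(a^q[(x-p)^l]\,w\big).\tag{7}$$
This says exactly that $J_{\mathcal O}((x-p)^l)=0$ for all $l$. Now use (6) twice.

- **Take $n=0$, with intermediate space $H$.** Then $J_{\mathcal O}(\rho_{\rm out})=0$ by (7), and $\rho_{\rm in}=x^l(x-y)^m$. Since $w$ is arbitrary, (6) and (B2) give $J_{\mathcal I}=0$. By Lemma 3, $K(\Phi)$ is a weak module.
- **Take $m=0$, with intermediate space $K(\Phi)$.** Every $n$ is now allowed, and $\rho_{\rm out}=(x-p)^l(x-q)^n$ does not involve $y$. Since $J_\Phi$ and $J_{\mathcal I}$ vanish, the $y$-coefficients of (6) give $J_{\mathcal O}=0$ on $K(\Phi)\otimes C$.

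Finally, $w$ is arbitrary and the coefficients of $\mathcal I$ span $K(\Phi)$. So the two equations expressing (B3) give the derivative properties of $\mathcal I$ and $\mathcal O$. ∎

## 5. Changing charts

Summation on $\Omega$ is $R$-linear on $\mathcal A$ and commutes with $\partial/\partial z_1$ and $\partial/\partial z_2$.

It is also *injective*. Suppose that the sum of (1) vanishes on $\Omega$. It is holomorphic in $(\log y,\log z)$ on the connected domain $\operatorname{Re}\log y<\operatorname{Re}\log z$, so it vanishes there. Group its terms by the class of $(r_i,s_i)$ modulo $\mathbb Z^2$. The groups have distinct joint eigenvalues under the shifts of $\log z$ and $\log y$ by $2\pi i$, so each group sums to zero. Each group is a monomial times a convergent Laurent series, so its coefficients vanish.

Write $\Phi\sim\Psi$ if, for all arguments and all $h$, the series $\pi_h\Phi$ and $\pi_h\Psi$ lie in $X_h\otimes\mathcal A$ for their respective charts and have the same sum on $\Omega$. This relation is preserved by module homomorphisms. By injectivity, $\Phi\sim\Psi$ implies $\Phi=\Psi$ when both are in the same chart.

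**Lemma 5.** *Assume (CE), and let $\Phi$ be a composite of intertwining operators among objects of $\mathcal D$. Then there is a unique block $\tilde\Phi$ in the other chart with $\tilde\Phi\sim\Phi$. The module $K(\tilde\Phi)$ is a direct sum of generalized weight spaces, and its weights have real part greater than $N$.*

*Proof.* Fix $h$ and homogeneous $w_1,w_2,w_3$. By (W),
$$\pi_h\Phi=\sum_s c_s\,y^sz^{d-s},\qquad c_s\in X_h,\quad d=h-\sum_i\operatorname{wt}w_i .$$
Convergence at $(y,z)=(\tfrac12,1)$ has two consequences.

- The $c_s$ span a finite-dimensional space. Otherwise some $\theta\in X_h^*$ would satisfy $\theta(c_s)=2^s$ for infinitely many $s$, and the series would diverge.
- For each $\theta$, the $s$ with $\theta(c_s)\ne0$ lie in finitely many cosets of $\mathbb Z$. Otherwise, rescale the inner operator separately on each summand $K^\lambda$ of its target. By (W), a suitable rescaling gives a composite with $\theta(c_s)=2^s$ for infinitely many $s$.

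Together with truncation and convergence, these facts give $\pi_h\Phi\in X_h\otimes\mathcal A$. Apply (CE) to its finitely many coordinates. This gives a unique element $\tilde\Phi_h\in X_h\otimes\mathcal A$ of the other chart with the same sum.

By injectivity of summation, every *finite* $R$-linear relation among the $\pi_h\Phi$, their derivatives and their images under modes also holds for the $\tilde\Phi_h$. This applies to trilinearity, to (B3), and to Euler's relation expressing homogeneity of degree $d$.

It also applies to each weight component of (B2), which holds for $\Phi$ by Proposition 4. Indeed, the last three terms of $J_\Phi(\rho)$ are finite sums. For homogeneous $a$, the first term contributes
$$\sum_k\rho_k\,a_k\,\pi_{h-\operatorname{wt}a+k+1}\Phi .$$
This sum is finite because $\rho_k=0$ for $k\gg0$ and the weight space vanishes for $k\ll0$.

Put $\tilde\Phi=\sum_h\tilde\Phi_h$, and now use the notation of the other chart. By homogeneity, $y^sz^r$ occurs only in the summand with $h=\sum_i\operatorname{wt}w_i+r+s$. So $\tilde\Phi$ is a well-defined series with coefficients in $X$, and each of its $y$-coefficients is truncated in $z$.

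By (CE), $y^s$ occurs only if $\operatorname{Re}(\operatorname{wt}u+\operatorname{wt}v+s)>N$. This gives (B1), so $\tilde\Phi$ is a block. By Proposition 4 and (W), the same inequality gives the assertion about $K(\tilde\Phi)$. ∎

## 6. Proofs of the theorems

By Lemma 5 and Proposition 4, $\tilde P$ and $\tilde Q$ are composites with intermediate modules $W=K(\tilde P)$ and $M=K(\tilde Q)$. Let $K$ be either of these modules, and let $\mathcal I:A\otimes B\to K\{y\}$ be its inner operator. The coefficients of $\mathcal I$ span $K$, so the universal property gives:

> $(*)$ Every quotient of $K$ that lies in $\mathcal D$ is a quotient of $A\boxtimes B$.

**Proof of Theorem 1.** First, $K\in\mathcal D$. For $\mathcal D=\mathcal C$ this is assumed. For $\mathcal D=\mathcal C^1$, each $K^\lambda$ lies in $\mathcal C^1$ by Lemma 5, so it is a quotient of $A\boxtimes B$ by $(*)$. The weights of $A\boxtimes B$ lie in finitely many cosets of $\mathbb Z$. Hence only finitely many $K^\lambda$ are nonzero, and $K\in\mathcal C^1$.

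Write $\tilde P=\mathcal O(\mathcal I(w_1,w_2),w_3)$. By universality, $\mathcal I=\alpha F_{12}$ for a homomorphism $\alpha:W_{12}\to W$. By universality again, $\mathcal O(\alpha\,\cdot\,,\cdot)=fF_{12,3}$ for a homomorphism $f:W_{12,3}\to W_{1,23}$. Thus $\tilde P=fQ$. In the same way, $\tilde Q=gP$ for a homomorphism $g:W_{1,23}\to W_{12,3}$. Therefore
$$P\sim fQ\sim fgP,\qquad Q\sim gP\sim gfQ,$$
and so $P=fgP$ and $Q=gfQ$.

The coefficients of a universal operator $F$ span its target. Indeed, their span is a submodule by (2), and the quotient lies in $\mathcal D$. The quotient map kills $F$, so it is zero by the uniqueness in the universal property. Applying this twice, we see that the coefficients of $P$ span $W_{1,23}$ and those of $Q$ span $W_{12,3}$. Hence $fg=1$ and $gf=1$.

If also $f'Q\sim P$, then $f'Q=fQ$, so $f'=f$. ∎

**Proof of Theorem 2.** Weight spaces are finite-dimensional and there are finitely many simple objects. So every object of $\mathcal C$ is a finite direct sum of simple objects.

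Given $A,B\in\mathcal C$, choose for each simple object $S$ a basis $\mathcal Y_{S,1},\dots,\mathcal Y_{S,n_S}$ of the intertwining operators from $A\otimes B$ to $S$. Put
$$T=\bigoplus_S S^{\oplus n_S},\qquad F=(\mathcal Y_{S,i})_{S,i}.$$
By Schur's lemma, $(T,F)$ has the universal property for simple targets, and hence for all targets in $\mathcal C$. So tensor products exist.

Now let $K$ be $W$ or $M$. By Lemma 5, the submodule generated by a homogeneous vector of $K$ lies in $\mathcal C^1$. It is therefore ordinary, and so semisimple. Hence $K=\bigoplus_{i\in I}S_i$ with each $S_i$ simple and ordinary. By $(*)$, every finite partial sum is a quotient of $A\boxtimes B$. So $|I|$ is at most the length of $A\boxtimes B$, and $K\in\mathcal C$. Theorem 1 now applies. ∎

**Remark.** The hypothesis $W,M\in\mathcal C$ in Theorem 1 is necessary for its conclusion. If $f$ exists, then $\tilde P=fQ$. By (7) and the Jacobi identity for $F_{12,3}$, the map $\kappa\mapsto fF_{12,3}(\kappa,z_2)$ is then a homomorphism from $W_{12}$ onto $W$. Likewise, $M$ is a quotient of $W_{23}$.
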